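\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Proj}{\operatorname{Proj}^{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Qm}{\ensuremath{\mathrm{(Q)}_{\mathrm{mon}}}}
\newcommand{\wQm}{\ensuremath{\mathrm{(wQ)}_{\mathrm{mon}}}}
\newcommand{\wQi}{\ensuremath{\mathrm{(wQ)}_{\mathrm{int}}}}
\newcommand{\Bm}{\ensuremath{\mathrm{(B)}_{\mathrm{mon}}}}

\begin{document}
\title{PLB-spaces of holomorphic functions\\with arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
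\maketitle

\begin{abstract}\noindent
For weighted PLB-spaces of holomorphic functions with arbitrary radial weights on the disc or the plane, we characterize the vanishing of $\Proj$ by the norms of the monomials, under both O- and o-growth conditions. Under o-growth conditions it is equivalent to ultrabornologicity and to barrelledness. Under O-growth conditions the latter two properties are equivalent to (wQ) for doubling weights, whereas for general weights no Borel condition characterizes either of them.
\end{abstract}

\section{Introduction}

A double sequence $\A$ of weights defines two projective spectra of LB-spaces, one by O-growth and one by o-growth conditions. For continuous functions, Agethen, Bierstedt, Bonet \cite{ABB} showed that $\Proj$ vanishes on the first spectrum if and only if $\A$ satisfies Vogt's condition (Q). For the second spectrum they showed that the vanishing of $\Proj$, ultrabornologicity and barrelledness are all equivalent to the weaker condition (wQ).

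Wegner \cite{W} studied the corresponding spectra $\A H$, $\A_0H$ of holomorphic functions and their limits $AH(G)$, $(AH)_0(G)$. He proved that a variant of (wQ) is necessary for barrelledness. His sufficient conditions concern the unit disc and weights of the class $\mathcal W$ of Bierstedt, Bonet \cite{BB}, whose main example consists of weights of roughly polynomial decay. There a variant of (Q) implies $\Proj\A H=0$, and (wQ) implies that $(AH)_0(\D)$ is barrelled if the set of weights is closed under maxima \cite[4.1, 4.3]{W}. The first implication was carried over to logarithmic weights in \cite{Wlog}. These articles characterize the vanishing of $\Proj$ and ultrabornologicity only under a further condition of type $(\Sigma)$, which makes the two spectra equivalent. Without it, they contain no sufficient condition for $\Proj\A_0H=0$.

Here we remove the restrictions on the weights and obtain equivalences. We admit all radial weights on the disc or the plane for which the spaces contain the polynomials and, more generally, weights depending on a norm of $\mathbb C^d$. The conditions have to be imposed on the norms of the monomials. In Section 2 we define the monomial versions \Qm{} and \wQm{} of Vogt's conditions and an intermediate condition \wQi, which involves intervals of exponents. Sections 3 and 4 contain the proof of our main results \ref{mainO} and \ref{maino}:
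\begin{align*}
\Qm&\iff\Proj\A H=0,\\
\wQi&\iff\Proj\A_0H=0\iff(AH)_0(G)\text{ is ultrabornological}\\
&\iff(AH)_0(G)\text{ is barrelled}.
\end{align*}
We use de la Vall\'ee Poussin means adapted to a weight, an idea due to Lusky \cite{L}. In contrast to class $\mathcal W$, no common decomposition for all weights of $\A$ is needed.

In Section 5 we apply these results to the interchange of the two limits. In Section 6 we show that, for doubling weights, (wQ) characterizes ultrabornologicity and barrelledness of both spaces. This covers the main example of class $\mathcal W$ and the weights of \cite{Wlog}, and does not require $(\Sigma)$.

Section 7 shows that the general case is different. Neither (Q) nor \wQm{} implies barrelledness, and $AH(\D)$ may fail to be barrelled although $\Proj\A_0H=0$. In fact, the double sequences for which $AH(\D)$ is barrelled, or ultrabornological, do not form a Borel set. Hence no condition of the shape of (Q) or (wQ) describes these two properties. We do not decide whether they are always equivalent to each other, and we do not treat general balanced domains for $d\geq2$.

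We refer to \cite{MV} for locally convex spaces and to \cite{Wen} for the functor $\Proj$.

\section{Notation and preliminary results}

Let $|\cdot|$ be a norm on $\mathbb C^d$, let $R\in\{1,\infty\}$ and $G=\{z\,;\,|z|<R\}$. A \emph{weight} is a continuous function $a\colon[0,R[\,\to\,]0,\infty[$ such that $r^ja(r)\to0$ as $r\to R$ for every $j\in\N_0$. This is a case of the balanced setting of \cite{W}, and for $d=1$ it is the general case up to a dilation. For $f\in H(G)$ put
$$|f|_r=\max_{|z|=r}|f(z)|,\qquad\|f\|_a=\sup_{r<R}a(r)|f|_r .$$
The Banach space $Ha(G)$ consists of all $f$ with $\|f\|_a<\infty$, and $Ha_0(G)$ of those with $a(r)|f|_r\to0$ as $r\to R$. Their closed unit balls are $B_a$ and $B_a^\circ$. The polynomials are dense in $Ha_0(G)$, see \cite{BBG}.

Throughout, $\A=(a_{N,n})_{N,n\in\N}$ is a double sequence of weights with $a_{N,n+1}\leq a_{N,n}\leq a_{N+1,n}$. A subscript $a_{N,n}$ is shortened to $N,n$. The spectra $\A H$ and $\A_0H$ have the steps
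$$\A_NH(G)=\ind_nHa_{N,n}(G),\qquad(\A_N)_0H(G)=\ind_nH(a_{N,n})_0(G)$$
and the projective limits $AH(G)$ and $(AH)_0(G)$. The spaces $\A_NH(G)$, and hence $AH(G)$, are complete, cf.~\cite[Section 2]{W}. We use the following known facts.
\begin{itemize}
\item[(F1)] (Palamodov, Retakh; \cite[3.2.9]{Wen}) For a spectrum $(X_N)$ of separated LB-spaces linked by inclusions, $\Proj$ vanishes if and only if there are decreasing Banach discs $D_N\subseteq X_N$ such that $\forall N\,\exists M\geq N\,\forall K\geq M\colon X_M\subseteq X_K+D_N$. In this case the limit is ultrabornological (Vogt; \cite[3.3.4]{Wen}).
\item[(F2)] (\cite{BV,FW}) We have $\Proj\A H=0$ if
$$\forall N\,\exists M,n\,\forall K,m,\varepsilon>0\,\exists k,S\colon\ B_{M,m}\subseteq\varepsilon B_{N,n}+SB_{K,k}.$$
\item[(F3)] (\cite[3.4]{W}) If $AH(G)$ is barrelled, then so is $(AH)_0(G)$.
\item[(F4)] (\cite[3.3.6]{Wen}, cf.~\cite[proof of 3.1]{W}) Let $\|y\|^*_{N,n}=\sup_{B^\circ_{N,n}}|y|$. If $(AH)_0(G)$ is barrelled, then
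$$\forall N\,\exists M,n\,\forall K,m\,\exists k,S\,\forall y\in(\A_N)_0H(G)'\colon\ \|y\|^*_{M,m}\leq S(\|y\|^*_{N,n}+\|y\|^*_{K,k}).$$
\end{itemize}
Recall that (Q) means
$$\forall N\,\exists M\geq N,n\,\forall K\geq M,m,\varepsilon>0\,\exists k,S\colon\ \tfrac1{a_{M,m}}\leq\max\big(\tfrac{\varepsilon}{a_{N,n}},\tfrac S{a_{K,k}}\big),$$
and that (wQ) is obtained by replacing $\varepsilon$ with $S$ in the estimate.

For a weight $a$, $j\in\N_0$ and $r>0$ we define
$$\psi_a(j)=-\log\max_{\rho<R}\rho^ja(\rho),\qquad\psi_a^r(j)=\psi_a(j)+j\log r,\qquad\varphi_a(r)=\sup_j\psi_a^r(j).$$
We fix a linear form $\zeta$ of norm one on $\mathbb C^d$, so that $\|\zeta^j\|_a=e^{-\psi_a(j)}$. The sequence $\psi_a$ is concave and $\psi_{\max(a,b)}=\min(\psi_a,\psi_b)$. For $r<R$ we have $e^{\varphi_a(r)}\leq1/a(r)$ and $\psi_a^r(j)\to-\infty$, while $\varphi_a(r)=\infty$ for $r\geq R$. Every $j\geq1$ maximizes $\psi_a^r$ for some $r\in\,]0,R[$, namely for a maximum point of $r^ja(r)$.

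Intervals of exponents always consist of integers. We say that $\A$ satisfies \Qm{} if
$$\forall N\,\exists M\geq N,n\,\forall K\geq M,m,T>0\,\exists k,S\geq1\colon\ \psi_{M,m}\leq\max(\psi_{N,n}-T,\psi_{K,k}+S).$$
The next two conditions have the same quantifiers. In \wQm{} the estimate is
$$\psi_{M,m}\leq\max(\psi_{N,n},\psi_{K,k})+S.$$
In \wQi{} we require, for all $r\in\,]0,R[$, all $\lambda\geq\varphi_{N,n}(r)-T$ and all integers $0\leq L\leq j$, that
$$\min_{|i-j|\leq L}\psi^r_{M,m}(i)\geq\lambda\ \Longrightarrow\ \max\Big(\min_{|i-j|\leq L/S}\psi^r_{N,n}(i),\min_{|i-j|\leq L/S}\psi^r_{K,k}(i)\Big)\geq\lambda-S.$$
In all three conditions $M$, $k$ and $S$ may be increased. We have
\begin{equation}\label{chain}
\Qm\Longrightarrow\wQi\Longrightarrow\wQm,
\end{equation}
with the same $M$ and $n$ for a given $N$. For the first implication, apply \Qm{} with $T+1$. Since $\psi^r_{N,n}-T-1<\lambda$, we get $\psi^r_{K,k}\geq\lambda-S$ wherever $\psi^r_{M,m}\geq\lambda$. For the second, it suffices to consider $j\geq1$ with $\psi_{M,m}(j)\geq\psi_{N,n}(j)$. Choose $r$ such that $j$ maximizes $\psi^r_{N,n}$, and take $L=0$, $\lambda=\psi^r_{M,m}(j)$.

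\medskip
The letter $c$ denotes absolute constants, which may change from line to line. If $f=\sum f_j$ is the expansion into homogeneous polynomials, let $\spec f=\{j\,;\,f_j\neq0\}$. For a bounded sequence $\chi$ let $\chi f=\sum\chi(j)f_j$. For integers $0\leq p<q$ let $V_{p,q}$ be $1$ for $j\leq p$, $0$ for $j\geq q$ and affine in between.

Restriction to complex lines through $0$ gives the following classical facts. We have $|f_j|_r\leq|f|_r$, and $\log|f|_r$ is convex in $\log r$. The quotient $|f|_r/r^j$ is non-increasing if $\spec f\subseteq[0,j]$ and non-decreasing if $\spec f\subseteq[j,\infty[$. Consequently
\begin{equation}\label{box}
\spec f\subseteq[i,l],\quad\log|f|_r\leq\min(\psi_a^r(i),\psi_a^r(l))\quad\Longrightarrow\quad\|f\|_a\leq1.
\end{equation}
Writing $V_{p,q}$ as a combination of two Fej\'er means, we get
\begin{equation}\label{vp}
|V_{p,q}f|_r\leq\tfrac{q+p}{q-p}\,|f|_r .
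\end{equation}
The first estimate of the next lemma is known, cf.~Abakumov, Doubtsov \cite{AD}. We include a proof.

\begin{lem}\label{basic}
Let $f\in B_a$, $0<r<R$, $V=V_{p,q}$, $b=q-p$ and $s>0$. Then $|f|_r\leq4e^{\varphi_a(r)}$ and
\begin{align*}
|Vf|_r&\leq c\,(1+(sb)^{-1/2})\exp\sup_j\big(\psi_a^r(j)+(q-j)s\big),\\
|(1-V)f|_r&\leq c\,(1+(sb)^{-1/2})\exp\sup_j\big(\psi_a^r(j)+(j-p)s\big).
\end{align*}
\end{lem}
\begin{proof}
Let $r_j$ maximize $\rho^ja(\rho)$. Then $r_j\to R$ and $|f|_{r_j}\leq e^{\psi_a(j)}r_j^j$. For $r\leq r_0$ the first estimate follows from the maximum principle. Otherwise choose $j$ with $r_j<r\leq r_{j+1}$. On $[r_j,r_{j+1}]$ the functions $|f|_\rho/\rho^j$ and $|f|_\rho/\rho^{j+1}$ are largest at an endpoint. We obtain $|f|_r\leq2e^{\varphi_a(r)}$ from the former if $r_{j+1}\leq2r$, and from the latter if $r\leq2r_j$. In the remaining case the Cauchy estimates give
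$$|f|_r\leq\sum_{i\leq j}2^{i-j}e^{\psi_a^r(j)}+\sum_{i>j}2^{j+1-i}e^{\psi_a^r(j+1)}\leq4e^{\varphi_a(r)}.$$

Put $m(j)=V(j)e^{(j-q)s}$ for $j\in\mathbb Z$. Then $\|m\|_{\ell^2}\leq s^{-1/2}$ and $\|m-m(\cdot-1)\|_{\ell^2}\leq b^{-1/2}+s^{1/2}$. Let $\kappa(t)=\sum m(j)e^{ijt}$. Apply the Cauchy--Schwarz inequality and Parseval's identity to $\kappa$ on $|t|\leq s$, and to $(1-e^{it})\kappa$ on $s<|t|\leq\pi$. This gives $\|\kappa\|_{L^1}\leq c(1+(sb)^{-1/2})$. By convolution over the rotations, $|Vf|_r\leq\|\kappa\|_{L^1}e^{qs}|f|_{re^{-s}}$. Now use the first estimate at the radius $re^{-s}$.

The last estimate follows in the same way from $m(j)=(1-V(j))e^{(p-j)s}$ and the radius $re^s$. Its right hand side is infinite if $re^s\geq R$.
\end{proof}

An interval $J\subseteq\mathbb Z$ is called \emph{flat} for $a$ if $J\subseteq\N_0$ and $\ell-1\leq\psi_a\leq\ell$ on $J$ for some affine function $\ell$.

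\begin{lem}\label{ramp}
Let $[p,q]\subseteq J=[i,l]$ with $l-i\leq\Lambda(q-p)$. If $J$ is not flat for $a$, then $\|V_{p,q}f\|_a\leq c\Lambda\|f\|_a$.
\end{lem}
\begin{proof}
Let $f\in B_a$, fix $r$, and put $g=\psi_a^r$, $s=1/(\Lambda(q-p))$. If $i\leq0$ or $g(i+1)-g(i)>s$, then $g(j)+(q-j)s$ attains its maximum at some $j\geq i$, so it is at most $\varphi_a(r)+1$. If $g(l)-g(l-1)<-s$, then likewise $g(j)+(j-p)s\leq\varphi_a(r)+1$ for all $j$. In both cases \ref{basic} yields $|V_{p,q}f|_r\leq c\Lambda/a(r)$. If neither case occurs, all increments of $g$ on $J$ lie in $[-s,s]$, and $J$ is flat.
\end{proof}

\begin{lem}\label{spectral}
For $f\in Ha(G)$ and $0<r<R$ we have $|f|_r\leq c\|f\|_a\exp\max_{\spec f}\psi_a^r$. In particular, if $b$ is a weight with $\psi_a\leq\psi_b+t$ on $\spec f$, then $\|f\|_b\leq ce^t\|f\|_a$.
\end{lem}
\begin{proof}
Let $x$ maximize $g=\psi_a^r$. By \ref{basic} we may assume $g<g(x)-2$ on $\spec f$. Write $f=f^-+f^+$ with spectra below and above $x$.

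Let $f^+\neq0$ and $q=\min\spec f^+$. Then $f^+=(1-V_{x,q})f$. The interval $[2x-q,q]$ is not flat, because flatness would give $2g(x)\leq g(q)+g(2x-q)+2$. So \ref{ramp} yields $\|f^\pm\|_a\leq c\|f\|_a$, which is also true if $f^+=0$. With $s=g(q-1)-g(q)>0$ and $\rho=re^s$, the point $q$ maximizes $\psi_a^\rho$. Hence $\rho<R$ and
$$|f^+|_r\leq e^{-qs}|f^+|_\rho\leq4\|f^+\|_a\,e^{g(q)}.$$
For $f^-$ use $p=\max\spec f^-$, $s=g(p+1)-g(p)$ and $\rho=re^{-s}$.
\end{proof}

Finally, let $(J_\nu)$ be intervals in $\N_0$ such that every flat interval meets at most three of them. Each set $\{j\,;\,i\leq\varphi_a(r)-\psi_a^r(j)<i+1\}$, $i\in\N_0$, is a union of at most two flat intervals. Therefore
\begin{equation}\label{sum}
\sum_\nu\exp\max_{J_\nu}\psi_a^r\leq6\sum_{i\geq0}e^{\varphi_a(r)-i}\leq\frac c{a(r)}.
\end{equation}

\section{Necessary conditions for the vanishing of $\Proj$ and for barrelledness}

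\begin{prop}\label{necO}
If $\Proj\A H=0$, then $\A$ satisfies \Qm.
\end{prop}
\begin{proof}
Every Banach disc in $\A_NH(G)$ is absorbed by some $B_{N,n}$. By (F1), for each $N$ there are thus $M,n$ with $\A_MH(G)\subseteq\A_KH(G)+\varepsilon B_{N,n}$ for all $K\geq M$ and $\varepsilon>0$. Suppose that for some $K,m,T$ there are no $k,S$ as in \Qm. Then for each $k$ infinitely many $j$ satisfy
$$\psi_{M,m}(j)>\max(\psi_{N,n}(j)-T,\psi_{K,k}(j)+k).$$
The functions $e_j=e^{\psi_{M,m}(j)}\zeta^j$ lie in $B^\circ_{M,m}$ and tend to $0$ locally uniformly. By a gliding hump we can choose such exponents $j_1<j_2<\dots$, one for each $k$, with $f=\sum_ke_{j_k}\in Ha_{M,m}(G)$. Write $f=g+h$ with $\|g\|_{N,n}\leq e^{-T}/2$ and $h\in Ha_{K,k_0}(G)$. Comparing the homogeneous parts of degree $j_k$, we get $1\leq\frac12+e^{-k}\|h\|_{K,k_0}$ for all $k\geq k_0$, which is impossible.
\end{proof}

The set $B_{N,n}+B_{K,k}$ is absolutely convex and compact in $H(G)$. Hence (F4) and the bipolar theorem show that barrelledness of $(AH)_0(G)$ implies
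\begin{equation}\label{P2}
\forall N\,\exists M\geq N,n\,\forall K\geq M,m\,\exists k,S_0\geq1\colon\ B^\circ_{M,m}\subseteq S_0(B_{N,n}+B_{K,k}).
\end{equation}

\begin{prop}\label{neco}
Condition \eqref{P2} implies \wQi.
\end{prop}
\begin{proof}
Take the indices from \eqref{P2}, write $u=a_{M,m}$, $v=a_{N,n}$, $w=a_{K,k}$, and let $T>0$. Decomposing $e^{\psi_u(j)}\zeta^j$ and taking homogeneous parts, we get $\psi_u\leq\max(\psi_v,\psi_w)+S_1$ with $S_1=\log2S_0$. Let $S\geq\max(S_1+1,8)$ and suppose that $r,\lambda,j,L$ violate the implication in \wQi. We show that $S$ is bounded in terms of $S_0$ and $T$.

There are $p,q$ within distance $L/S$ of $j$ such that $\psi_v^r(q)<\lambda-S$ and $\psi_w^r(p)<\lambda-S$. Since $\psi_u^r\geq\lambda$ at both points, $\psi_v^r(p)$ and $\psi_w^r(q)$ are at least $\lambda-S_1$. Thus
\begin{equation}\label{drop}
\psi_v^r(p)-\psi_v^r(q)\geq1,\qquad\psi_w^r(q)-\psi_w^r(p)\geq1,
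\end{equation}
and $b=|p-q|$ satisfies $1\leq b\leq2L/S$. Put
$$f=\frac{e^\lambda}4\sum_{0<|i|\leq L/2}\frac{(\zeta/r)^{p+i}}i .$$
Its spectrum lies in $[j-L,j+L]$. The partial sums of $\sum\sin(it)/i$ are bounded by $2$, so $|f|_r\leq e^\lambda$. By \eqref{box} we have $f\in B_u^\circ$. Hence $f=g+h$ with $\|g\|_v,\|h\|_w\leq S_0$, and $|g|_r\leq4S_0e^{\lambda+T}$ by \ref{basic}.

Assume $p<q$ and let $V=V_{p-b,p}$. Evaluation at a point with $\zeta(z)=|z|=r$ gives
$$|Vf|_r\geq\frac{e^\lambda}4\sum_{b\leq i\leq L/2}\frac1i\geq\frac{e^\lambda}4\log\frac S4 .$$
By \eqref{drop} and concavity, the increments of $\psi_v^r$ to the right of $q$ are at most $-1/b$. So $\psi_v^r(i)+(i-p+b)/b\leq\varphi_v(r)+2$ for all $i$, and \ref{basic} with $s=1/b$ yields $|(1-V)g|_r\leq cS_0e^{\lambda+T}$. Next, $s=\psi_w^r(p+1)-\psi_w^r(p)$ is at least $1/b$, and $\psi_w^r(i)+(p-i)s$ is maximal at $i=p$. So \ref{basic} yields $|Vh|_r\leq cS_0e^\lambda$. From $Vf=g-(1-V)g+Vh$ we conclude $\log(S/4)\leq cS_0e^T$.

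If $q<p$, take $V=V_{p,p+b}$ and use $(1-V)f=g-Vg+(1-V)h$. The same estimates hold, with $s=1/b$ for $g$ and $s=\psi_w^r(p-1)-\psi_w^r(p)$ for $h$.
\end{proof}

\section{Sufficient conditions for the vanishing of $\Proj$ and for ultrabornologicity}

We first decompose a single ball. The hypothesis says that the exponents which must go to the first summand are well separated from those which must go to the second.

\begin{prop}\label{dec}
Let $u,v,w$ be weights with $\psi_u\leq\max(\psi_v,\psi_w)$, and put
$$E=\{\psi_u>\psi_v+1\},\qquad F=\{\psi_u>\psi_w+1\}.$$
Let $\Lambda\in\N$ and assume that $[q-\Lambda|p-q|,q+\Lambda|p-q|]$ is not flat for $u$ whenever $q\in E$ and $p\in F$. Then there is $\chi\colon\N_0\to[0,1]$ such that
$$\|\chi f\|_v+\|(1-\chi)f\|_w\leq c\Lambda\|f\|_u\qquad(f\in Hu(G)).$$
\end{prop}
\begin{proof}
The sets $E$ and $F$ are disjoint. By \ref{spectral} it suffices to find $\chi$ with $\chi=0$ on $E$, $\chi=1$ on $F$ and $\|\chi f\|_u\leq c\Lambda\|f\|_u$. If $E$ or $F$ is empty, a constant will do. Otherwise let $J_\nu=[p_\nu,q_\nu]$ run through the intervals with one endpoint in $E$, the other in $F$, and no further point of $E\cup F$. Extend $\chi$ from $E\cup F$ so that it is affine on each $J_\nu$ and has no other non-zero increments.

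Let $J$ be flat, with $\ell-1\leq\psi_u\leq\ell$ on $J$. On $F\cap J$ we have $\psi_v\geq\psi_u\geq\ell-1$. By concavity, $\psi_v\geq\ell-1\geq\psi_u-1$ between any two points of $F\cap J$, so no point of $E$ lies there. The same holds with $E$ and $F$ interchanged. Thus $J$ contains at most one $J_\nu$ and meets at most three, and \eqref{sum} applies.

Fix $r$ and a maximum point $x$ of $\psi_u^r$. With $\chi_\nu=V_{p_\nu,q_\nu}-V_{p_\nu,q_\nu}(x)$ and suitable signs we have $\chi=\chi(x)+\sum_\nu\pm\chi_\nu$. By \ref{ramp}, $\|\chi_\nu f\|_u\leq c\Lambda\|f\|_u$. Since $\psi_u^r$ is monotone on either side of $x$, it does not exceed $\max_{J_\nu}\psi_u^r$ on the support of $\chi_\nu$. Now \ref{spectral} and \eqref{sum} give
\[|\chi f|_r\leq|f|_r+c\Lambda\|f\|_u\sum_\nu\exp\max_{J_\nu}\psi_u^r\leq c\Lambda\|f\|_u/u(r).\qedhere\]
\end{proof}

We will apply \ref{dec} to the maximum $u$ of two weights from different steps of the spectrum. The separation comes from the following observation. Let $\psi\geq\psi_u$ be concave, and let $y$ and $2x-y$ lie in an interval which is flat for $u$. Then
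\begin{equation}\label{harnack}
(\psi-\psi_u)(y)\leq2(\psi-\psi_u)(x)+2 .
\end{equation}
Indeed, $(\psi-\ell)(y)\leq2(\psi-\ell)(x)-(\psi-\ell)(2x-y)\leq2(\psi-\psi_u)(x)+1$.

\begin{thm}\label{mainO}
We have $\Proj\A H=0$ if and only if $\A$ satisfies \Qm.
\end{thm}
\begin{proof}
By \ref{necO} only sufficiency remains. Given $N$, let $P,n$ be the indices which \Qm{} provides for $N$, and let $M,n'$ be those for $P$. Let $K\geq M$, $m\geq n'$ and $T>0$, and put $h=\psi_{P,m}\geq\psi_{P,n'}$. Choose first $k\geq m$ and $S$, and then $k'\geq k$ and $S'\geq S$, such that
$$h\leq\max(\psi_{N,n}-T,\psi_{K,k}+S),\qquad\psi_{M,k}\leq\max(h-2S-3,\psi_{K,k'}+S').$$
Put $u=\max(a_{P,m},a_{M,k})\leq a_{M,m}$, $v=e^Ta_{N,n}$ and $w=e^{-S'}a_{K,k'}$. Then $\psi_u=\min(h,\psi_{M,k})\leq\max(\psi_v,\psi_w)$. Let $E,F$ be as in \ref{dec}.

For $q\in E$ the first estimate gives $h(q)\leq\psi_{K,k}(q)+S\leq\psi_{M,k}(q)+S$, so $(h-\psi_u)(q)\leq S$. For $p\in F$ the second gives $(h-\psi_u)(p)\geq2S+3$. By \eqref{harnack} the hypothesis of \ref{dec} holds with $\Lambda=1$. Therefore
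$$B_{M,m}\subseteq B_u\subseteq ce^{-T}B_{N,n}+ce^{S'}B_{K,k'}.$$
Since $c$ is absolute and $T$ is arbitrary, (F2) applies.
\end{proof}

\begin{thm}\label{maino}
The following are equivalent.\smallskip

\begin{tabular}{rlrl}
(i)&$\Proj\A_0H=0$.&(iii)&$(AH)_0(G)$ is barrelled.\\
(ii)&$(AH)_0(G)$ is ultrabornological.&(iv)&$\A$ satisfies \wQi.
\end{tabular}
\end{thm}
\begin{proof}
In view of (F1) and Section 3 we have to show (iv)$\Rightarrow$(i). Let $M(N)$, $n(N)$ be the indices in \wQi, with $M(\cdot)$ increasing. They also serve for \wQm. Put
$$P_\sigma=M(\sigma),\qquad n_\sigma=\max(n(\sigma),n(P_\sigma)),\qquad v_N=\max_{\sigma\leq N}a_{\sigma,n_\sigma}.$$
We verify (F1) for the decreasing Banach discs $D_N=B^\circ_{v_N}$.

Fix $N$, put $M=M(P_N)$, and let $K\geq M$ and $m\geq\max_{\sigma\leq N}n_\sigma$. For $\sigma\leq N$ write $h_\sigma=\psi_{P_\sigma,m}\geq h_N$. By \wQm{} there are $k\geq m$ and $S_1$, and then $k'\geq k$ and $S_2$, with
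\begin{align}
h_\sigma&\leq\max(\psi_{\sigma,n_\sigma},\psi_{K,k})+S_1\qquad(\sigma\leq N),\label{e1}\\
\psi_{M,k}&\leq\max(h_N,\psi_{K,k'})+S_2.\label{e2}
\end{align}
Put $C=S_1+2S_2+2$ and $T=2C+2$. For each $\sigma\leq N$ apply \wQi{} to $P_\sigma$ and the data $K,k,T$. After enlarging $k'$, it holds with $k'$ and a common constant $S_3$. Let $S=S_1+S_2+S_3+T$ and
$$u=\max(a_{P_N,m},a_{M,k})\leq a_{M,m},\qquad v=e^{-S}v_N,\qquad w=e^{-S}a_{K,k'}.$$
By \eqref{e1}, $\psi_u=\min(h_N,\psi_{M,k})\leq\max(\psi_v,\psi_w)$. We claim that \ref{dec} applies with any integer $\Lambda\geq\max(2,S_3)$.

Suppose that $q\in E$, $p\in F$, $L=\Lambda|p-q|$, and that $J=[q-L,q+L]$ is flat for $u$. In particular $q\geq L\geq1$. For some $\sigma\leq N$ we have
\begin{equation}\label{e3}
\psi_u(q)>\psi_{\sigma,n_\sigma}(q)+S,\qquad\psi_u(p)>\psi_{K,k'}(p)+S.
\end{equation}
The second inequality and \eqref{e2} give $\psi_{M,k}(p)\leq\psi_u(p)+S_2$. By \eqref{harnack}, $\psi_{M,k}(q)\leq\psi_u(q)+2S_2+2$. The first inequality and \eqref{e1} now give
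$$h_\sigma(q)\leq\psi_{K,k}(q)+S_1\leq\psi_{M,k}(q)+S_1\leq\psi_u(q)+C.$$
Choose $r$ such that $q$ maximizes $\psi^r_{P_\sigma,m}$, and let $y$ be the maximum. Then $\psi_u^r\leq y$ everywhere and $\psi_u^r(q)\geq y-C$. For $i\in J$ flatness yields
$$\psi^r_{M(P_\sigma),k}(i)\geq\psi_u^r(i)\geq2\psi_u^r(q)-\psi_u^r(2q-i)-2\geq y-T.$$
As $y\geq\varphi_{P_\sigma,n(P_\sigma)}(r)$, we may use \wQi{} with $\lambda=y-T$ and $j=q$. Since $|p-q|\leq L/S_3$, one of the numbers $\psi^r_{P_\sigma,n(P_\sigma)}(q)$ and $\psi^r_{K,k'}(p)$ is at least $y-T-S_3$. This contradicts \eqref{e3}, because $\psi_u^r\leq y$ and $\psi_{P_\sigma,n(P_\sigma)}\leq\psi_{\sigma,n_\sigma}$. The claim is proved.

Let $\chi$ be given by \ref{dec}. It preserves polynomials, so $\chi$ and $1-\chi$ map $H(a_{M,m})_0(G)$ continuously into $H(v_N)_0(G)$ and $H(a_{K,k'})_0(G)$, respectively. Given $f\in H(a_{M,m})_0(G)$, choose a polynomial $g$ so close to $f$ that $\chi(f-g)\in D_N$. Then
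$$f=\big(g+(1-\chi)(f-g)\big)+\chi(f-g)\in(\A_K)_0H(G)+D_N.$$
Since $m$ was arbitrarily large, (F1) gives (i).
\end{proof}

\section{Interchangeability of projective and inductive limit}

The LF-spaces $\mathcal VH(G)=\ind_n\proj_NHa_{N,n}(G)$ and $\mathcal V_0H(G)=\ind_n\proj_NH(a_{N,n})_0(G)$ are continuously included in $AH(G)$ and $(AH)_0(G)$. The monomial form \Bm{} of the condition used in \cite[Section 5]{W} is
$$\forall(n(N))_{N\in\N}\,\exists m\,\forall M\,\exists L,S\colon\ \min_{N\leq L}\psi_{N,n(N)}\leq\psi_{M,m}+S.$$
Part (1) below follows the argument of \cite[5.2]{W}. The main point is (2), for which \cite{W} has no sufficient condition without a hypothesis of type $(\Sigma)$.

\begin{thm}\label{inter}
(1) Each of the algebraic equalities $AH(G)=\mathcal VH(G)$ and $(AH)_0(G)=\mathcal V_0H(G)$ is equivalent to \Bm.

(2) $(AH)_0(G)=\mathcal V_0H(G)$ holds topologically if and only if $\A$ satisfies \Bm{} and \wQi.

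(3) $AH(G)=\mathcal VH(G)$ holds topologically if and only if $\A$ satisfies \Bm{} and $AH(G)$ is ultrabornological.
\end{thm}
\begin{proof}
Assume one of the equalities. By Grothendieck's factorization theorem \cite[24.33]{MV}, the Fr\'echet space $\bigcap_NHa_{N,n(N)}(G)$, or its o-growth version, is continuously included in a step of the LF-space. Testing on $\zeta^j$ gives \Bm. Conversely, \Bm{} and \ref{spectral} give $\|f\|_{M,m}\leq ce^S\max_{N\leq L}\|f\|_{N,n(N)}$. This proves the first equality, and the second follows by density of the polynomials.

LF-spaces are ultrabornological and webbed. So (2) and (3) follow from (1), \ref{maino} and the open mapping theorem \cite[24.30]{MV}.
\end{proof}

\section{Special assumptions on the weights}

Condition $(\Sigma)$ requires that for each $N$ there is $N'\geq N$ such that for each $n'$ there is $n\geq n'$ with $a_{N,n}(r)/a_{N',n'}(r)\to0$ as $r\to R$.

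\begin{cor}
Assume $(\Sigma)$. Then, for either growth condition, the vanishing of $\Proj$, ultrabornologicity and barrelledness are all equivalent to \wQm.
\end{cor}
\begin{proof}
By \ref{mainO}, \ref{maino}, (F1), (F3) and \eqref{chain} it suffices to deduce \Qm{} from \wQm. Given $N$, take $N'$ from $(\Sigma)$, then $M,n'$ from \wQm{} for $N'$, and then $n$ from $(\Sigma)$. The maximum points of $r^ja_{N,n}(r)$ tend to $R$, so $\psi_{N,n}(j)-\psi_{N',n'}(j)\to\infty$. Thus $\psi_{N',n'}+S\leq\psi_{N,n}-T$ with finitely many exceptions. These are covered by increasing the constant added to $\psi_{K,k}$.
\end{proof}

Without \Qm, the functor $\Proj$ cannot be used to show that $AH(G)$ is ultrabornological. We use instead a variant of the method of Bonet, Wegner \cite{BW}. An infinite sum of sets stands for the union of its finite partial sums.

\begin{lem}\label{born}
Let $X=\proj_N\ind_nX_{N,n}$ with Banach spaces whose unit balls satisfy $B_{N+1,n}\subseteq B_{N,n}\subseteq B_{N,n+1}$, and put $C_{N,n}=X\cap B_{N,n}$. Then $X$ is bornological if the following two conditions hold.
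\begin{itemize}
\item[$(\alpha)$] $\exists(n(\sigma))\,\forall N\,\exists M\,\forall m\,\exists(k(\sigma))\,\forall K\,\exists S\colon$
$$C_{M,m}\subseteq S\Big(\bigcap_{\sigma\leq N}C_{\sigma,n(\sigma)}+\bigcap_{\sigma\leq K}C_{\sigma,k(\sigma)}\Big).$$
\item[$(\beta)$] For each $N$ and all $\delta_m>0$ there are $\varepsilon_m>0$ with $X\cap\sum_m\varepsilon_mB_{N,m}\subseteq\sum_m\delta_mC_{N,m}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $U\subseteq X$ be absolutely convex and bornivorous. For every sequence $(k(\sigma))$ the set $U$ absorbs $\bigcap_{\sigma\leq K}C_{\sigma,k(\sigma)}$ for some $K$, cf.~\cite[Lemma 3.1]{BW}. Otherwise we could pick $x_K\notin KU$ in these sets, and $(x_K)$ would be bounded. By $(\alpha)$ there is therefore $M$ such that $U$ absorbs every $C_{M,m}$, say $\delta_mC_{M,m}\subseteq2^{-m}U$. By $(\beta)$, $U$ contains a $0$-neighborhood $X\cap\sum\varepsilon_mB_{M,m}$.
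\end{proof}

Let now $R=1$ and $\rho_i=1-2^{-i}$. A weight $a$ is \emph{doubling} if it is non-increasing and $a(\rho_i)\leq Da(\rho_{i+1})$ for some $D=D(a)$ and all $i\geq0$. This follows from condition (L1) in \cite[Section 7]{W} and from (LOG\,1) in \cite{Wlog}.

\begin{thm}\label{doubling}
Let all weights in $\A$ be doubling. Then $\Proj\A H=0$ if and only if $\A$ satisfies {\rm(Q)}. Moreover, the following are equivalent.\smallskip

\begin{tabular}{rlrl}
(i)&$\A$ satisfies {\rm(wQ)}.&(iv)&$(AH)_0(G)$ is barrelled.\\
(ii)&$AH(G)$ is ultrabornological.&(v)&$(AH)_0(G)$ is ultrabornological.\\
(iii)&$AH(G)$ is barrelled.&(vi)&$\Proj\A_0H=0$.
\end{tabular}
\end{thm}
\begin{proof}
Let $a$ be doubling and $2^i\leq j<2^{i+1}$. Then $e^{-\psi_a(j)}$ and $a(\rho_i)$ are comparable, with constants depending only on $a$. Indeed, $\rho_{i+1}^j\geq1/4$, and $r^ja(r)\leq\exp(-2^{i-l-1})D^{i-l}a(\rho_i)$ for $r\in[\rho_l,\rho_{l+1}]$ and $l<i$. Hence (Q) is equivalent to \Qm, and (wQ) to \wQm. By \ref{mainO}, \ref{maino}, (F3) and \eqref{chain}, only (i)$\Rightarrow$(ii) remains. As $X=AH(G)$ is complete, it suffices to verify the conditions of \ref{born}.

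Put $V_i=V_{2^i,2^{i+1}}$ for $i\in\N_0$, $V_{-1}=0$ and $V_\infty=1$, and consider the seminorms $y_i(f)=\max_{l\leq i}|V_lf|_1$. By \eqref{vp}, $|V_lf|_1\leq4|V_lf|_{\rho_{l+1}}\leq12|f|_{\rho_{l+1}}$. So for doubling $a$,
\begin{equation}\label{d1}
y_i(f)\,a(\rho_i)\leq C_a\|f\|_a .
\end{equation}
We now decompose $f\in X$ in a way which depends on $f$ but not on the weight. Write $y_i=y_i(f)$. Let $i_0=0$ and let $i_{\nu+1}$ be the first $i$ with $y_i>2y_{i_\nu}$. If there is none, put $i_{\nu+1}=\infty$ and stop. Then $f=\sum F_\nu$ with $F_\nu=(V_{i_{\nu+1}-1}-V_{i_\nu-1})f$. We have $|F_\nu|\leq3y_{i_\nu}$ on $G$, and $\spec F_\nu\subseteq[2^{i_\nu-1},\infty[$ for $\nu\geq1$.

Let $I$ be a set of indices, $Y=\sup_{\nu\in I}y_{i_\nu}a(\rho_{i_\nu})$ and $r\in[\rho_i,\rho_{i+1}]$. Treating $i_\nu\leq i$ and $i_\nu>i$ separately, we get
$$\sum_{\nu\in I}|F_\nu|_r\leq\frac Y{a(\rho_i)}\Big(6+3\sum_{l\geq1}D^l\exp(-2^{l-2})\Big).$$
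After enlarging $C_a$ we thus have
\begin{equation}\label{d2}
\Big\|\sum_{\nu\in I}F_\nu\Big\|_a\leq C_a\sup_{\nu\in I}y_{i_\nu}a(\rho_{i_\nu}).
\end{equation}
By \eqref{d1} and \eqref{d2}, all these subsums belong to $X$.

Condition (wQ) gives, with the quantifiers of $(\alpha)$, the estimate $\min(v,w)\leq Sa_{M,m}$ for $v=\max_{\sigma\leq N}a_{\sigma,n(\sigma)}$ and $w=\max_{\sigma\leq K}a_{\sigma,k(\sigma)}$. Split the indices $\nu$ according to whether $v\leq w$ at $\rho_{i_\nu}$. Then \eqref{d1} and \eqref{d2} yield $(\alpha)$.

For $(\beta)$ let $C_m$ be the constant of $a_{N,m}$ and put $\varepsilon_m=2^{-m}\delta_m/C_m^2$. If $f\in X\cap\sum_{m\leq n}\varepsilon_mB_{N,m}$, then \eqref{d1} gives $y_i\leq\max_{m\leq n}\delta_m/(C_ma_{N,m}(\rho_i))$. Assign to each $\nu$ an $m$ which attains this maximum for $i=i_\nu$. By \eqref{d2}, the subsum belonging to $m$ lies in $\delta_mC_{N,m}$.
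\end{proof}

In particular, for doubling weights each of the two topological equalities in \ref{inter} holds if and only if $\A$ satisfies \Bm{} and (wQ).

\section{Examples}

Let $G=\D$. If $\psi\colon\N_0\to\mathbb R$ is concave with $\psi(j)\to\infty$ and $\psi(j)/j\to0$, then
$$a(r)=1/\max_je^{\psi(j)}r^j$$
is a non-increasing weight with $\psi_a=\psi$. It equals its associated weight, since $1/a$ is a supremum of moduli of monomials. All weights below are defined in this way.

Let $\psi_*$ be the piecewise affine interpolation of $\sqrt j$ at the nodes $0,1,2,4,8,\dots$, and let $\|\cdot\|_*$ and $\varphi_*$ belong to its weight. The slope of $\psi_*$ drops by at least $2^{-i/2}/6$ at $2^i$.

The first example shows that \cite[4.1, 4.3, 6.2]{W} do not extend to arbitrary radial weights with their original conditions.

\begin{exa}
There is a sequence $\A$ with (Q) and $(\Sigma)$ for which neither $AH(\D)$ nor $(AH)_0(\D)$ is barrelled.

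For odd $i$ choose $\gamma_i\in\{1,\dots,i\}$ so that every positive integer occurs infinitely often. Let $\pi_{N,n}$ be affine between the nodes, with $\pi_{N,n}(0)=0$ and
$$\pi_{N,n}(2^i)=i/N\quad(i\text{ even}),\qquad\pi_{N,n}(2^i)=-i\gamma_i/n\quad(i\text{ odd}).$$
For a small $\eta>0$ all sequences $\psi_{N,n}=\psi_*+\eta\pi_{N,n}$ are concave. The maximum defining $1/a_{N,n}$ is attained at a node. Given $K,m,T$, there is $S$ with $\psi_{N+1,m}\leq\max(\psi_{N,1}-T,\psi_{K,m}+S)$ at all nodes, which gives (Q). Also $\psi_{N,n+1}-\psi_{N+1,n}\to\infty$, which gives $(\Sigma)$.

For odd $i$ we have $2\pi_{N,n}(3\cdot2^{i-1})=(i+1)/N-i\gamma_i/n$. Given $M,n$, put $K=2M$ and $m=16Mn$. Along these points with $\gamma_i=4n$, both $\psi_{M,m}-\psi_{1,n}$ and $\psi_{M,m}-\psi_{K,k}$ tend to infinity, for every $k$. So \wQm{} fails, and the assertion follows from \ref{maino}, \eqref{chain} and (F3).
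\end{exa}

A \emph{tree} is a set $\mathcal T$ of finite sequences of positive integers which is closed under taking initial segments. It is \emph{well-founded} if it has no infinite branch. In the compact metrizable space of all trees, the well-founded ones do not form a Borel set \cite[27.1]{K}. We regard double sequences as points of the Polish space $C([0,1[)^{\N\times\N}$.

\begin{thm}\label{tree}
There is a continuous map $\mathcal T\mapsto\A$ from trees to double sequences with the following properties.
\begin{itemize}
\item[(1)] For every $\mathcal T$ we have $\Proj\A_0H=0$, and \Bm{} holds.
\item[(2)] If $\mathcal T$ is well-founded, then $AH(\D)$ is ultrabornological.
\item[(3)] If $\mathcal T$ is not well-founded, then $AH(\D)$ is not barrelled.
\end{itemize}
Hence no Borel condition on $\A$ characterizes barrelledness or ultrabornologicity of $AH(\D)$, or the topological equality $AH(\D)=\mathcal VH(\D)$.
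\end{thm}

This excludes every condition which, like (Q) and (wQ), consists of quantifiers over countable sets followed by an inequality between weights or between norms of monomials.

\begin{proof}
\emph{Construction.} A \emph{type} is a pair $\tau=(l,t)$, where $l\geq2$ and $t$ is a finite sequence of positive integers, of length $|t|$. Let $\kappa$ be a bijection from the types onto $\N$, and let $(\tau_\nu)_{\nu\in\N}$ list every type infinitely often. Put $b(\tau)=2^{-|t|-4}$ and
$$\omega_n(\tau)=1\quad(n<l),\qquad\omega_n(\tau)=1+t_1+\dots+t_{\min(n,|t|)}\quad(n\geq l).$$
We will choose powers of two $L_\nu$ with $L_{\nu+1}\geq2^9L_\nu$. When $\nu$ is fixed, we write $L,l,t,b,\kappa,\omega_n$ for the data belonging to $\nu$ and $\tau_\nu$. Define three piecewise affine functions which vanish outside their extreme nodes:
\begin{itemize}
\item $\theta_\nu$ has the values $0,1,1,0$ at $L/4,\ L/2,\ 16L,\ 32L$;
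\item $\xi_\nu^-$ has the values $0,\nu,0$ at $L,\ 2L,\ (3-b)L$;
\item $\xi_\nu^+$ has the values $0,\nu,0$ at $(3+b)L,\ 4L,\ 8L$.
\end{itemize}
Call $\nu$ \emph{active} if $t\in\mathcal T$, and put
$$\pi^\nu_{N,n}=-\mathbf 1_{n<l}\,\xi_\nu^+-\mathbf 1_{N\geq\kappa}\,\xi_\nu^-,\qquad\psi_{N,n}=\psi_*+\sum_{\nu\text{ active}}(\pi^\nu_{N,n}+\theta_\nu\log\omega_n).$$
These sequences decrease in $N$ and increase in $n$. The convex corners of the $\nu$-th perturbation lie at powers of two, and its slopes are $O(1/L)$ for fixed $\nu$, uniformly in $N,n$. So we can choose the $L_\nu$, independently of $\mathcal T$, so large that all nodes are integers and all $\psi_{N,n}$ and $\psi_*+\pi^\nu_{N,n}$ are concave and lie between $\psi_*/2$ and $2\psi_*$. We also arrange that $[32L,128L]$, where $\psi_{N,n}=\psi_*$, is not flat. On a compact subset of $[0,1[$ the weights depend only on a fixed finite set of exponents. Therefore $\mathcal T\mapsto\A$ is continuous. From now on all $\nu$ are active.

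\smallskip
\emph{Reduction to blocks.} Let $Z_\nu$ be the space of polynomials with spectrum in $J_\nu=[L/2,16L]$. Let $\|\cdot\|^\nu_{N,n}$ be $1/\omega_n$ times the norm belonging to $\psi_*+\pi^\nu_{N,n}$. By \ref{spectral} it is equivalent to $\|\cdot\|_{N,n}$ on $Z_\nu$, with absolute constants. A flat interval for $a_{N,n}$ meets at most one $J_\nu$, so \ref{spectral} and \eqref{sum} give
\begin{equation}\label{blocks}
\Big\|\sum_\nu g_\nu\Big\|_{N,n}\leq c\sup_\nu\|g_\nu\|^\nu_{N,n}\qquad(g_\nu\in Z_\nu).
\end{equation}
Let $Z=\proj_N\ind_nZ_{N,n}$, where $Z_{N,n}$ is the $\ell^\infty$-sum of the spaces $(Z_\nu,\|\cdot\|^\nu_{N,n})$. Let $Y=\ind_nY_n$, where $Y_n$ consists of those $f\in Ha_{1,n}(\D)$ whose spectrum misses all $[L_\nu,8L_\nu]$. By \ref{spectral} the norms $\|\cdot\|_{N,n}$, $N\in\N$, are equivalent on $Y_n$.

Put $P_\nu=V_{8L,16L}-V_{L/2,L}$. By \eqref{vp} and \eqref{blocks}, the map $f\mapsto((P_\nu f)_\nu,f-\sum P_\nu f)$ is bounded from $Ha_{N,n}(\D)$ to $Z_{N,n}\times Y_n$, and summation is a bounded left inverse. Thus $AH(\D)$ is isomorphic to a complemented subspace of $Z\times Y$.

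Let $W_\nu=V_{(3-b)L,(3+b)L}$. By \eqref{vp} its norm is at most $3/b$ for every weight. Moreover, $\xi_\nu^+=0$ on the support of $W_\nu$, and $\xi_\nu^-=0$ on that of $1-W_\nu$.

\smallskip
(1) Let $N\leq K$ and $m$ be given. The norms $\|\cdot\|^\nu_{N,m}$ and $\|\cdot\|^\nu_{K,m}$ agree unless $N<\kappa\leq K$, which holds for finitely many types. For these, \ref{spectral} gives
$$\|W_\nu g\|^\nu_{N,1}+\|(1-W_\nu)g\|^\nu_{K,m}\leq(c\,\omega_m/b)\,\|g\|^\nu_{N,m}\qquad(g\in Z_\nu).$$
The operator which acts as $W_\nu$ on these blocks and as $0$ on the others preserves $Z$. So $Z$ satisfies $(\alpha)$ of \ref{born} with $n(\sigma)=1$, $M=N$ and $k(\sigma)=m$. The same decomposition gives $B_{N,m}\subseteq S_0(B_{N,1}+B_{K,m})$ in $H(\D)$. By \ref{neco} and \ref{maino}, $\Proj\A_0H=0$.

The exponents with $\psi_{M,m}\neq\psi_{1,m}$ belong to finitely many types, and $\xi_\nu^+$ vanishes at them. So $\psi_{M,k}-\psi_{M,m}$ is bounded on this set for every $k$. This proves \Bm{} with $m=n(1)$.

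\smallskip
(2) Since $Y$ is bornological and $AH(\D)$ is complete, it suffices to verify $(\beta)$ for $Z$. Let $N$ and $\delta_m\in\,]0,1]$ be given. For $l\geq2$ the tree
$$\{t\in\mathcal T\,;\ t_i\leq1/\delta_{\max(i,l)}\text{ for all }i\leq|t|\}$$
is finite by K\"onig's lemma. Let $h(l)\geq l$ exceed the lengths of its members. With a large absolute constant $c_1$, choose $\varepsilon_m>0$ such that
$$\sum_{m\geq1}\frac{\varepsilon_m}{\delta_m}\leq\frac{\delta_1}2,\qquad\sum_{m\geq l}\frac{\varepsilon_m}{\delta_m}\leq\frac{\delta_1\delta_l}{c_12^{h(l)}}\quad(l\geq2).$$
Let $g=\sum_{m\leq n}g^m\in Z$ with $\|g_\nu^m\|^\nu_{N,m}\leq\varepsilon_m$, and put $n'=\max(n,h(2),\dots,h(n))$. We split each $g_\nu$ into pieces indexed by $s\leq n'$, the $s$-th piece having $\|\cdot\|^\nu_{N,s}\leq\delta_s$. Pieces which are not mentioned are zero.

If $\kappa\leq N$, we keep the pieces $g_\nu^m$. They satisfy $\|g_\nu^m\|^\nu_{K,n}\leq1$ for all $K$. If $\kappa>N$ and $l>n$, the norms $\|\cdot\|^\nu_{N,m}$, $m\leq n$, coincide, and we take $g_\nu$ itself as the first piece.

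Let $\kappa>N$ and $l\leq n$. Then $\|\cdot\|^\nu_{N,s}=\|\cdot\|_*/\omega_s$ for $s\geq l$, and $\|\cdot\|^\nu_{N,s}=\|\cdot\|^\nu_{N,1}\geq\|\cdot\|_*$ for $s<l$. Put $g'=\sum_{m<l}g_\nu^m$, $g''=g_\nu-g'$ and $y=\max_{l\leq s\leq n'}\delta_s\omega_s$. Then
$$\|g'\|^\nu_{N,1}\leq\delta_1/2,\qquad\|g''\|_*\leq y\sum_{m\geq l}\varepsilon_m/\delta_m .$$
If $y\geq1$, then $\|g_\nu\|_*\leq y$, and we take $g_\nu$ as the $s$-th piece for a maximizing $s$. If $y<1$, then $t_i\leq1/\delta_{\max(i,l)}$ for $i\leq\min(|t|,h(l))$, which forces $|t|<h(l)$. By \ref{spectral}, for all $K$,
$$\|W_\nu g''\|^\nu_{N,1}+\|(1-W_\nu)g''\|^\nu_{K,l}\leq c\,2^{h(l)}\|g''\|_*\leq\delta_1\delta_l/2 .$$
We take $(1-W_\nu)g''$ as the $l$-th piece and $g_\nu-(1-W_\nu)g''=g'+W_\nu g''$ as the first.

In every case, each piece differs from $0$ or from $g_\nu$ by a polynomial with $\|\cdot\|^\nu_{K,n}\leq1$ for all $K$. Hence the sequence of the $s$-th pieces belongs to $Z$, and $(\beta)$ follows.

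\smallskip
(3) Let $\beta$ be an infinite branch, with initial segments $\beta|i$. Put $\Delta(x)=\min(1,\max(2-|x|,0))$ and
$$\Gamma_\nu(j)=\Delta\Big(\frac{j-3L}{L/2}\Big)-\Delta\Big(\frac{j-3L}{2bL}\Big).$$
This is a difference of two shifted de la Vall\'ee Poussin multipliers, so its norm is at most $6$ for every weight. It equals $1$ for $4bL\leq|j-3L|\leq L/2$. At each point of its support, $\xi_\nu^+$ or $\xi_\nu^-$ is at least $\nu b$. For $\tau=(l,\beta|i)$ let
$$p_\tau(f)=\limsup_{\nu\to\infty,\ \tau_\nu=\tau}\|\Gamma_\nu f\|_* .$$
By \ref{spectral}, $p_\tau(f)\leq c(1+\beta_1+\dots+\beta_n)\|f\|_{1,n}$. In particular, $p_\tau$ is a continuous seminorm on $AH(\D)$.

Let $f\in AH(\D)\cap Ha_{1,n}(\D)$ and $l>n$. For some $k$, $f$ has finite norm for the weight $\max(a_{1,n},a_{\kappa,k})$. On the support of $\Gamma_\nu$ we have $\min(\psi_{1,n},\psi_{\kappa,k})\leq\psi_*+\log\omega_k-\nu b$. So \ref{spectral} gives $p_\tau(f)=0$. Therefore $p=\sup_{l,i}l\,p_{(l,\beta|i)}$ is finite on $AH(\D)$, and $\{p\leq1\}$ is a barrel.

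Suppose that it is a $0$-neighborhood. Then there are $N$ and $\varepsilon_m>0$ such that $p\leq1$ on $AH(\D)\cap(\varepsilon_1B_{N,1}+\varepsilon_lB_{N,l})$ for all $l\geq2$. Fix $l$, and let $i$ be so large that $\tau=(l,\beta|i)$ satisfies $\kappa(\tau)>N$. For $\tau_\nu=\tau$ choose $r=r_\nu$ such that $\psi_*^r=\varphi_*(r)$ on $[2L,4L]$, and put
$$H_\nu=\sum_{k=4bL}^{L/2}\frac1k\geq i\log2,\qquad F_\nu^\pm(z)=\frac{e^{\varphi_*(r)}}{H_\nu}\sum_{k=4bL}^{L/2}\frac{(z/r)^{3L\pm k}}k .$$
By \eqref{box} and evaluation at $z=r$ we have $\|F_\nu^\pm\|_*=1$. The bound for the sine sums used in \ref{neco} gives $\|F_\nu^+-F_\nu^-\|_*\leq8/H_\nu$. Let $f^\pm=\sum_{\tau_\nu=\tau}F_\nu^\pm$. By \ref{spectral} and \eqref{blocks},
$$f^+\in\bigcap_KHa_{K,l}(\D),\qquad\|f^-\|_{N,1}\leq c,\qquad\|f^+-f^-\|_{N,l}\leq c/i .$$
For large $i$ the function $(\varepsilon_1/c)f^+$ thus lies in $AH(\D)\cap(\varepsilon_1B_{N,1}+\varepsilon_lB_{N,l})$. Since $p_\tau(f^+)=1$, we obtain $l\varepsilon_1\leq c$ for every $l$, a contradiction.

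\smallskip
The last assertion follows from (1)--(3) and \ref{inter}, because continuous preimages of Borel sets are Borel.
\end{proof}

By \ref{tree} the converse of (F3) is false. We finally show that the intervals in \ref{maino} cannot be dispensed with.

\begin{exa}
Condition \wQm{} does not imply \wQi, and hence does not imply barrelledness of either space.

Repeat the above construction with all $\nu$ active and with $b=2^{-\nu-4}$ in the $\nu$-th block. For $K\geq N$, the exponents with $\psi_{N,m}\neq\psi_{K,m}$ belong to finitely many types, and $\xi_\nu^+$ vanishes at them. Hence $\psi_{N,m}\leq\max(\psi_{N,1}+S,\psi_{K,m})$ for some $S$, and \wQm{} holds.

Now let $N=1$, and let $M,n$ be given. Choose $\tau=(l,t)$ with $l>n$ and $\kappa(\tau)>M$, and put $K=\kappa(\tau)$, $m=l$, $T=1$. For $\tau_\nu=\tau$ take $L=L_\nu$, $j=3L$, $r=r_\nu$ and $\lambda=\varphi_*(r)=\varphi_{1,n}(r)$. Then $\psi^r_{M,m}\geq\lambda$ on $[j-L,j+L]$. But for any $k$ and $S$, both $\psi^r_{1,n}(j+\lfloor L/S\rfloor)-\lambda$ and $\psi^r_{K,k}(j-\lfloor L/S\rfloor)-\lambda$ tend to $-\infty$ along these $\nu$. So \wQi{} fails.
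\end{exa}

\begin{thebibliography}{99}\small
\bibitem{AD} E.~Abakumov, E.~Doubtsov, \emph{Approximation by proper holomorphic maps and tropical power series}, Constr. Approx. 47 (2018); arXiv:1510.01616.
\bibitem{ABB} S.~Agethen, K.~D.~Bierstedt, J.~Bonet, \emph{Projective limits of weighted (LB)-spaces of continuous functions}, Arch. Math. 92 (2009), 384--398.
\bibitem{BB} K.~D.~Bierstedt, J.~Bonet, \emph{Projective description of weighted (LF)-spaces of holomorphic functions on the disc}, Proc. Edinb. Math. Soc. 46 (2003), 435--450.
\bibitem{BBG} K.~D.~Bierstedt, J.~Bonet, A.~Galbis, \emph{Weighted spaces of holomorphic functions on balanced domains}, Michigan Math. J. 40 (1993), 271--297.
\bibitem{BW} J.~Bonet, S.-A.~Wegner, \emph{Bornological projective limits of inductive limits of normed spaces}, Funct. Approx. Comment. Math. 44 (2011); arXiv:1406.7165.
\bibitem{BV} R.~W.~Braun, D.~Vogt, \emph{A sufficient condition for $\Proj\mathcal X=0$}, Michigan Math. J. 44 (1997), 149--156.
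\bibitem{FW} L.~Frerick, J.~Wengenroth, \emph{A sufficient condition for vanishing of the derived projective limit functor}, Arch. Math. 67 (1996), 296--301.
\bibitem{K} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{L} W.~Lusky, \emph{On the isomorphism classes of weighted spaces of harmonic and holomorphic functions}, Studia Math. 175 (2006), 19--45.
\bibitem{MV} R.~Meise, D.~Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.
\bibitem{W} S.-A.~Wegner, \emph{Projective limits of weighted LB-spaces of holomorphic functions}, J. Math. Anal. Appl. 383 (2011); arXiv:1406.6931.
\bibitem{Wlog} S.-A.~Wegner, \emph{PLB-spaces of holomorphic functions with logarithmic growth conditions}, Arch. Math. 98 (2012); arXiv:1406.6904.
\bibitem{Wen} J.~Wengenroth, \emph{Derived Functors in Functional Analysis}, Lecture Notes in Math. 1810, Springer, 2003.
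\end{thebibliography}
\end{document}
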